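\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{oldtheorem}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{\bf On the convex bodies farthest from the class of zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every origin-symmetric convex body $K$ in $\R^3$ satisfies $Z\subseteq K\subseteq\frac32Z$ for some zonoid $Z$, and that the factor $3/2$ is needed only for linear images of the regular octahedron. Equivalently, every 3-dimensional normed space embeds into $L_1$ with distortion at most $3/2$, and $\ell_\infty^3$ is the only extremal space. As consequences, we obtain a sharp comparison of surface areas in terms of projections and the best extension constant for $L_1$-valued operators on 3-dimensional subspaces of $L_1$. We also show that the best factor in $\R^d$ is $(1-o(1))\sqrt d$, so the cross-polytope is not extremal in high dimensions.
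\end{abstract}

\section{Introduction}
Let $K$ be a convex body in $\R^d$ and let $h_K(u)=\max_{x\in K}\langle x,u\rangle$ be its support function. We call $K$ symmetric if $K=-K$. In that case $h_K$ is a norm, whose unit ball is the polar body $K^\circ$. A compact convex set $Z$ is a (centered) \emph{zonoid} if
\begin{equation}\label{zonoid}
h_Z(u)=\int_{S^{d-1}}|\langle u,y\rangle|\,d\varrho(y)\ ,\quad u\in\R^d,
\end{equation}
for a finite positive measure $\varrho$. The full-dimensional zonoids are exactly the \emph{projection bodies} $\Pi L$, given by
$$h_{\Pi L}(u)=V_{d-1}(L|u^\perp)=\frac12\int_{S^{d-1}}|\langle u,y\rangle|\,dS_L(y)\ ,\quad u\in S^{d-1},$$
where $S_L$ is the surface area measure of the convex body $L$. Background can be found in \cite{Bo,G,Sch1}.

In the plane, all symmetric compact convex sets are zonoids. This is false for $d\ge3$, and the failure is measured by the linear invariant
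$$\zeta(K):=\min\{\lambda\ge1:\ Z\subseteq K\subseteq\lambda Z\text{ for some zonoid }Z\}\ .$$
By (\ref{zonoid}), $\zeta(K)$ is the least distortion of a linear embedding of $(\R^d,h_K)$ into $L_1$. We are concerned with the following question.

\begin{problem}\label{problem}
Determine $\zeta_d:=\max\zeta(K)$, where $K$ runs over the symmetric convex bodies in $\R^d$. Is the cross-polytope $C_d=\conv\{\pm e_1,\dots,\pm e_d\}$ a maximizer?
\end{problem}

Let us recall what is known. The value at the cross-polytope was found by Schneider \cite{Sch2}, in connection with Crofton formulas for the Busemann area. The analogous question for volume was treated by Henk, Linke and Wills \cite{HLW}.

\begin{oldtheorem}[Schneider]
$\displaystyle\zeta(C_d)=2^{1-d}\,d\binom{d-1}{\lfloor (d-1)/2\rfloor}$. In particular, $\zeta(C_3)=3/2$ and $\zeta(C_d)\sim\sqrt{2d/\pi}$.
\end{oldtheorem}

In the other direction, ellipsoids are zonoids, so John's theorem gives $\zeta_d\le\sqrt d$. A Hahn--Banach argument also bounds $\zeta_d$ by the largest projection constant of a $d$-dimensional normed space, which for $d=3$ is $(1+\sqrt5)/2$; see \cite{KT,DL}. To our knowledge, these were the best available estimates: $\zeta_d$ was not known for any $d\ge3$, and neither was its asymptotic value. Our main result settles Problem \ref{problem} in three dimensions.

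\begin{theorem}\label{main}
For every symmetric convex body $K$ in $\R^3$,
$$\zeta(K)\le\frac32\ .$$
Equality holds if and only if $K$ is a linear image of the octahedron $C_3$.
\end{theorem}

Thus, every 3-dimensional real normed space embeds into $L_1$ with distortion at most $3/2$, and with smaller distortion unless it is isometric to $\ell_\infty^3$. In high dimensions the answer is different: John's bound is asymptotically exact.

\begin{theorem}\label{high}
$\zeta_d/\sqrt d\to1$ as $d\to\infty$. Consequently, $\zeta_d>\zeta(C_d)$ for all large $d$.
\end{theorem}

We do not determine the exact value of $\zeta_d$ for any $d\ge4$. Theorem \ref{main} has the following consequences. The first one applies, for instance, to the Busemann and the Holmes--Thompson surface areas of any 3-dimensional normed space.

\begin{corollary}\label{shadows}
Let $L,M$ be convex bodies in $\R^3$ with $V_2(L|u^\perp)\le V_2(M|u^\perp)$ for all $u\in S^2$. Then, for every symmetric convex body $K$,
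$$\int_{S^2}h_K\,dS_L\le\frac32\int_{S^2}h_K\,dS_M\ .$$
The constant is best possible.
\end{corollary}

\begin{corollary}\label{extension}
Let $X$ be a 3-dimensional subspace of the real space $L_1=L_1[0,1]$. Every operator $T:X\to L_1$ has an extension to $L_1$ of norm at most $\frac32\|T\|$. The constant is best possible.
\end{corollary}

The proof of Theorem \ref{main} has three parts.
\begin{itemize}
\item The zonoid is built from a probability measure on $K^\circ$ that maximizes an expected determinant (Section 2). This is a variant of the classical arguments of Auerbach and Lewis \cite{Lew}, and it gives $Z\subseteq K$ immediately.
\item A sharp inequality for sums of areas of triangles is proved by means of the area-halving chords of a polygon (Section 3). Such chords were studied by Zindler \cite{Z}.
\item The inclusion $K\subseteq\frac32Z$ is reduced to this planar inequality (Section 4). Here we use the convexity of sums of absolute determinants in each vector, in order to move the vectors to extreme positions. Saroglou \cite{Sa} used this device to prove $\Pi^2K\subseteq8V(K)K$ for 3-dimensional zonoids. He also proved $\Pi^2K\supseteq6V(K)K$ for symmetric bodies in $\R^3$. Our zonoid is a second projection body too, though in general not that of $K$.
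\end{itemize}
Theorem \ref{high} is proved in Section 5.

\section{Preliminary facts}
For $a,b\in\R^2$, write $a\wedge b=\det(a,b)$. We will use twice the identity
\begin{equation}\label{cramer}
(b\wedge c)\,a+(c\wedge a)\,b+(a\wedge b)\,c=0\ ,\quad a,b,c\in\R^2.
\end{equation}

\begin{lemma}\label{signs}
For real numbers $\alpha,\beta,\gamma$,
$$\frac14\sum_{\pm,\pm}|\alpha\pm\beta\pm\gamma|\ge\frac12\big(|\alpha|+|\beta|+|\gamma|\big)\ .$$
Equality holds if each of $|\alpha|,|\beta|,|\gamma|$ is at most the sum of the other two.
\end{lemma}
\noindent Proof. We may take $\alpha,\beta,\gamma\ge0$. The terms on the left are the absolute values of $\alpha+\beta+\gamma$, $\alpha+\beta-\gamma$, $\alpha-\beta+\gamma$ and $-\alpha+\beta+\gamma$. These four numbers add up to $2(\alpha+\beta+\gamma)$. $\Box$
\medskip

For a finite positive measure $\mu$ on $\R^3$ with compact support, put
$$F_\mu(y):=\iint|\det(y,y',y'')|\,d\mu(y')\,d\mu(y'')\ ,\quad y\in\R^3.$$
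Since $\det(y,y',y'')=\langle y,y'\times y''\rangle$, this is the support function of a zonoid. It is a norm if and only if $\supp\mu$ spans $\R^3$.

\begin{proposition}\label{maximal}
Let $K$ be a symmetric convex body in $\R^3$. There is a finite measure $\mu$, whose support spans $\R^3$, such that $F_\mu\le h_K$ on $\R^3$ and $F_\mu=h_K=1$ on $\supp\mu$.
\end{proposition}
\noindent Proof. By weak compactness, some probability measure $\nu$ on $K^\circ$ maximizes
$$D(\nu):=\iiint|\det(y,y',y'')|\,d\nu(y)\,d\nu(y')\,d\nu(y'')\ .$$
The maximum $D$ is positive, so $\supp\nu$ spans $\R^3$. For $y\in K^\circ$, the derivative of $D((1-t)\nu+t\delta_y)$ at $t=0$ is $3(F_\nu(y)-D)$. Hence $F_\nu\le D$ on $K^\circ$, that is, $F_\nu\le Dh_K$. Since $\int F_\nu\,d\nu=D$, we get $F_\nu=D$ and $h_K=1$ on $\supp\nu$. Take $\mu=D^{-1/2}\nu$. $\Box$
\medskip

Let $y_0\in\supp\mu$, $u\in\R^3$ and $\delta>0$, and let $U$ be an open ball centered at $y_0$. Replace the restriction of $\mu$ to $U$ by the average of its translates by $\delta u$ and $-\delta u$. We say that the resulting measure is obtained by \emph{splitting $\mu$ at $y_0$ along $u$}.

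\begin{lemma}\label{splitting}
If $\mu'$ is obtained by splitting $\mu$ at $y_0$ along $u$, then $F_{\mu'}\ge F_\mu$ and $F_{\mu'}(u)=F_\mu(u)$. Moreover, $F_{\mu'}(y)>F_\mu(y)$ whenever $\det(y,y_0,u)\ne0$.
\end{lemma}
\noindent Proof. With independent random signs $\varepsilon',\varepsilon''$, we have
$$F_{\mu'}(y)=\iint\mathbb{E}\,\big|\det\big(y,\ y'+\varepsilon'\delta\mathbf 1_U(y')u,\ y''+\varepsilon''\delta\mathbf 1_U(y'')u\big)\big|\,d\mu(y')\,d\mu(y'')\ .$$
By Jensen's inequality, the integrand is at least $|\det(y,y',y'')|$, and the two agree when $y=u$. At $y'=y''=y_0$ their difference is $\delta|\det(y,y_0,u)|$. If this is positive, the difference remains positive on a neighborhood of $(y_0,y_0)$, which has positive measure. $\Box$
\medskip

We end this section by deducing the corollaries from Theorem \ref{main}.
\medskip

\noindent Proof of Corollary \ref{shadows}:\\
By (\ref{zonoid}) and Fubini's theorem, $\int h_Z\,dS_L\le\int h_Z\,dS_M$ for every zonoid $Z$. Choose $Z$ with $h_Z\le h_K\le\frac32h_Z$. For sharpness, take $L=[0,1]^3$ and $K=M=C_3$. The hypothesis is then Lemma \ref{signs}, and the two integrals are $6$ and $4$. $\Box$
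\medskip

\noindent Proof of Corollary \ref{extension}:\\
A theorem of L\'evy \cite{Lev} states that $T$ has an extension of norm at most $C$ if and only if $\|\max_i|Tf_i|\|_1\le C\|\max_i|f_i|\|_1$ for all finite families $(f_i)$ in $X$. Let $g=(g_1,g_2,g_3)$ be a basis of $X$, write $f_i=\langle x_i,g\rangle$ and set $K=\conv\{\pm x_i\}$. The required inequality is $\int h_K(Tg)\le\frac32\|T\|\int h_K(g)$. By (\ref{zonoid}), $\int h_Z(Tg)\le\|T\|\int h_Z(g)$ for every zonoid $Z$. If $\dim K\le2$, take $Z=K$; otherwise apply Theorem \ref{main}.

For sharpness, let $T$ send three Rademacher functions $r_i$ to disjointly supported functions of norm $1/2$. Then $\|T\|\le1$ by Lemma \ref{signs}, while $\|\max_i|Tr_i|\|_1=3/2$ and $\|\max_i|r_i|\|_1=1$. $\Box$

\section{Halving chords and sums of areas of triangles}
Given $a_1,\dots,a_n\in\R^2$ and weights $m_1,\dots,m_n>0$, consider the convex function
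\begin{equation}\label{H}
H(p):=\sum_{k,l=1}^nm_km_l\,|(a_k-p)\wedge(a_l-p)|\ ,\quad p\in\R^2.
\end{equation}
Its minimizers are the medians introduced by Oja \cite{O}. This section is devoted to the following inequality.

\begin{proposition}\label{planar}
If $H(a_1)=\dots=H(a_n)=D$, then $H(p)\ge\frac23D$ for all $p\in\R^2$.
\end{proposition}

We first need some formulas for an arbitrary convex polygon $G$. Let $\Gamma:\R/\mathbb Z\to\partial G$ be a piecewise linear homeomorphism which runs counterclockwise. For each $s$, there is a unique $s^*$ such that the chord from $\Gamma(s)$ to $\Gamma(s^*)$ halves the area of $G$. The area cut off by the chord of the arc $\Gamma([s,t])$ is
$$\frac12\int_s^t\Gamma\wedge\Gamma'+\frac12\,\Gamma(t)\wedge\Gamma(s)\ ,$$
and its differential is
\begin{equation}\label{differential}
\tfrac12\big(\Gamma(t)-\Gamma(s)\big)\wedge\big(\Gamma'(s)\,ds+\Gamma'(t)\,dt\big)\ .
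\end{equation}
A halving chord is transversal to the edges through its endpoints. So, at $t=s^*$, the coefficient of $ds$ is negative and that of $dt$ is positive. It follows that $s\mapsto s^*$ is a piecewise smooth, Lipschitz, orientation-preserving involution without fixed points. Set
$$S(s):=\frac{\Gamma(s)-\Gamma(s^*)}2\ ,\qquad E(s):=\frac{\Gamma(s)+\Gamma(s^*)}2\ .$$

\begin{lemma}\label{chords}
The following hold.
\begin{itemize}
\item[(i)] $S\wedge E'=0$ and $S\wedge S'=S\wedge\Gamma'\ge0$, except at finitely many points.
\item[(ii)] $\displaystyle\int_0^1(S\wedge S')\,E\,ds=2\int_0^1(\Gamma\wedge\Gamma')\,S\,ds$.
\item[(iii)] If $\rho$ is affine and nonnegative on $G$, then $\displaystyle\int_0^1\rho(E)\,(S\wedge S')\,ds\ge2\int_G\rho$.
\end{itemize}
\end{lemma}
\noindent Proof. (i) The differential (\ref{differential}) vanishes along $t=s^*$, which says that $S\wedge E'=0$. Since $\Gamma=S+E$, we obtain $S\wedge S'=S\wedge\Gamma'$. This is nonnegative by the convexity of $G$.

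(ii) The change of variable $s\mapsto s^*$ preserves $E$ and replaces $S$ by $-S$. Therefore,
\begin{equation}\label{odd}
\int_0^1(S\wedge S')\,S\,ds=\int_0^1(E\wedge E')\,S\,ds=0\ .
\end{equation}
By (i), $\Gamma\wedge\Gamma'=S\wedge S'+E\wedge S'+E\wedge E'$, so $\int(\Gamma\wedge\Gamma')S=\int(E\wedge S')S$. On the other hand, (\ref{cramer}) gives
$$(S\wedge S')E=(E\wedge S')S-(E\wedge S)S'\ .$$
Integrate the last term by parts. As $(E\wedge S)'=E\wedge S'$, we get $\int(S\wedge S')E=2\int(E\wedge S')S$.

(iii) Rotating a line about a point of $G$ shows that every point of $G$ lies on a halving chord. Hence the Lipschitz map $(r,s)\mapsto E(s)+rS(s)$ takes $[0,1]^2$ onto $G$. By (i), its Jacobian is $r\,S\wedge S'\ge0$. The area formula yields
$$\int_G\rho\le\int_0^1\!\!\int_0^1\rho(E+rS)\,r\,(S\wedge S')\,dr\,ds=\frac12\int_0^1\rho(E)\,(S\wedge S')\,ds\ ,$$
where the contribution of $rS$ vanishes by (\ref{odd}). $\Box$
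\medskip

\noindent Proof of Proposition \ref{planar}:\\
After merging equal points, rescaling the weights and translating, we may assume that the $a_k$ are distinct, $\sum m_k=1$ and $\sum m_ka_k=0$. Fix $p$. We may suppose that $H(p)<D$. Then $D>0$, so the $a_k$ are not collinear. They lie on the boundary of the convex set $\{H\le D\}$, hence on the boundary of their own convex hull, which has the origin in its interior. Label them counterclockwise.

Divide $\R/\mathbb Z$ into consecutive intervals of lengths $m_1,\dots,m_n$. Define a closed polygonal curve $\Gamma$ by
$$\Gamma'=a_k\ \text{ on the $k$-th interval}\ ,\qquad\int_0^1\Gamma\,ds=0\ .$$
The edges $m_ka_k$ are ordered by direction, so $\Gamma$ runs counterclockwise around a convex polygon $G$. Let $A$ be the area of $G$. For $q\in\R^2$,
\begin{equation}\label{Hintegral}
H(q)=\int_0^1\!\!\int_0^1\big|(\Gamma'(s)-q)\wedge(\Gamma'(t)-q)\big|\,ds\,dt\ .
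\end{equation}
We estimate this integral by choosing signs in two different ways.

First fix $s$ and let $\Delta=\{(t,t'):s<t<t'<s+1\}$. Then
$$\iint_\Delta\Gamma'(t)\wedge\Gamma'(t')=2A\ ,\qquad\iint_\Delta\big(\Gamma'(t')-\Gamma'(t)\big)=\int_0^1(2\tau-1)\Gamma'(s+\tau)\,d\tau=2\Gamma(s)\ .$$
Consequently,
\begin{equation}\label{first}
H(q)\ge2\iint_\Delta(\Gamma'(t)-q)\wedge(\Gamma'(t')-q)=4A+4\,\Gamma(s)\wedge q\ .
\end{equation}
For $q=\Gamma'(s)$, the integrand is nonnegative, because the $a_k$ are in cyclic order on a convex curve. So equality holds, and $D=4A+4\,\Gamma\wedge\Gamma'$ almost everywhere. Since $\int_0^1\Gamma\wedge\Gamma'=2A$, it follows that
\begin{equation}\label{balanced}
\Gamma\wedge\Gamma'=2A\ ,\qquad D=12A\ ,\qquad\int_Gy\,dy=\frac13\int_0^1(\Gamma\wedge\Gamma')\,\Gamma\,ds=0\ .
\end{equation}
Now take $q=p$ in (\ref{first}). As $H(p)<12A$, the affine function
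$$\rho(y):=2A-y\wedge p$$
is positive on $\partial G$, hence on $G$. By (\ref{balanced}), $\int_G\rho=2A^2$.

For the second choice, put $\sigma(s,t)=1$ if $t$ lies in the arc $(s,s^*)$, and $\sigma(s,t)=-1$ otherwise. The involution preserves the cyclic order, so $\sigma(t,s)=-\sigma(s,t)$ almost everywhere. Also, $\int_0^1\sigma(s,t)\Gamma'(t)\,dt=-4S(s)$. Thus (\ref{Hintegral}) and Lemma \ref{chords}(i) give
\begin{align*}
H(p)&\ge\iint\sigma(s,t)\,(\Gamma'(s)-p)\wedge(\Gamma'(t)-p)\,ds\,dt\\
&=\iint\sigma(s,t)\,(\Gamma'(s)-2p)\wedge\Gamma'(t)\,ds\,dt=4\int_0^1S\wedge S'\,ds-8\Big(\int_0^1S\,ds\Big)\wedge p\ .
\end{align*}
By Lemma \ref{chords}(ii) and (\ref{balanced}), $\int S=\frac1{4A}\int(S\wedge S')E$. Substituting this and using Lemma \ref{chords}(iii), we conclude that
$$H(p)\ge\frac2A\int_0^1\rho(E)\,(S\wedge S')\,ds\ge\frac4A\int_G\rho=8A=\frac23D\ .\quad\Box$$

\section{The inclusion in three dimensions}
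Let $x\in\R^3$. Call a finite positive measure $\mu$ \emph{admissible for $x$} if its support is a compact subset of $\R^3\setminus\{0\}$ which spans $\R^3$, and
$$|\langle x,y\rangle|\le F_\mu(y)\quad\text{for all }y\in\supp\mu\ .$$
A point of the support is \emph{slack} if this inequality is strict there. Whenever we split $\mu$ at a slack point, we take $U$ and $\delta$ so small that $\overline U\pm\delta u$ lie in the open set $\{|\langle x,\cdot\rangle|<F_\mu\}$. By Lemma \ref{splitting}, the new measure is then admissible, and all new points of its support are slack.

\begin{lemma}\label{discrete}
If $\mu_0$ is finitely supported and admissible for $x$, then $\langle x,u\rangle\le\frac32F_{\mu_0}(u)$ for all $u\in\R^3$.
\end{lemma}
\noindent Proof. Suppose that $\langle x,u\rangle=1$ and $\kappa:=F_{\mu_0}(u)<2/3$. Write points as $y=(w,z)\in\R^2\times\R$. After a volume-preserving linear change of coordinates, $u=(0,1)$ and $\langle x,y\rangle=z$. An atom of mass $c$ at $y$ may be replaced by a unit atom at $cy$, without affecting $F_{\mu_0}$ or admissibility. So let $\mu_0=\sum_{i=1}^n\delta_{(w_i,\tau_i)}$. Since $\kappa<1$, admissibility forces $w_i\ne0$. The $w_i$ span $\R^2$, so
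$$N(w):=\sum_{j=1}^n|w\wedge w_j|$$
is a norm. Put $N_i=N(w_i)$ and note that $\sum_iN_i=\kappa$. Set $b=\max_i|\tau_i|/N_i$, and fix $R>b$ so large that
\begin{equation}\label{R}
\tfrac32\,\kappa\,(1+b/R)^2<1\ .
\end{equation}

Consider all measures $\mu=\sum_i\delta_{w_i}\otimes\lambda_i$, where $\lambda_i$ is a probability measure on $[-RN_i,RN_i]$ with mean $\tau_i$. Each of them satisfies $F_\mu(u)=\kappa$ and, by Jensen's inequality, $F_\mu\ge F_{\mu_0}$. Such a measure is therefore admissible exactly when $\int(|z|-F_\mu)_+\,d\mu=0$. This condition is weakly closed, since weak convergence of these measures implies locally uniform convergence of $F_\mu$. The admissible ones thus form a compact set, which contains $\mu_0$. Choose $\mu$ in this set with $\int z^2\,d\mu$ maximal.

We claim that no point $y=(w_k,\pm RN_k)$ belongs to $\supp\mu$. The absolute value of
$$\det\big((w_k,z),(w_i,z'),(w_j,z'')\big)=z\,w_i\wedge w_j+z'\,w_j\wedge w_k+z''\,w_k\wedge w_i$$
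is convex in $z'$ and in $z''$. Hence $F_\mu(y)$ does not decrease if each $\lambda_i$ is replaced by the probability measure on $\{\pm RN_i\}$ with mean $\tau_i$. Both masses of that measure are at most $\frac12(1+b/R)$. This gives
$$F_\mu(y)\le\Big(1+\frac bR\Big)^2R\sum_{i,j}\frac14\sum_{\pm,\pm}\big|N_k\,w_i\wedge w_j\pm N_i\,w_j\wedge w_k\pm N_j\,w_k\wedge w_i\big|\ .$$
By (\ref{cramer}), the absolute values of the three terms are the $N$-norms of three vectors with sum zero. So they satisfy the triangle inequalities, and equality holds in Lemma \ref{signs}. Summed over $i,j$, each of the three absolute values gives $\kappa N_k$. By (\ref{R}),
$$F_\mu(y)\le\Big(1+\frac bR\Big)^2\,\frac32\,\kappa RN_k<RN_k=|\langle x,y\rangle|\ .$$
As $\mu$ is admissible, the claim follows.

If $\mu$ had a slack point, we could split it there along $u$. By the claim, a sufficiently small splitting keeps each $\lambda_i$ within its interval. It preserves the means and admissibility, and it increases $\int z^2\,d\mu$. This is impossible, so
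$$|z|=F_\mu(w,z)>0\quad\text{on }\supp\mu\ .$$
The function $z\mapsto F_\mu(w_i,z)$ is $\kappa$-Lipschitz with $\kappa<1$. So, for each $i$, this equation has at most one positive and one negative solution, and $\supp\mu$ is finite. To the $k$-th atom of $\mu$, of mass $c$ at $(w,z)$ say, assign the point $a_k=w/z$ and the weight $m_k=c|z|$. The function (\ref{H}) is then $H(p)=F_\mu(p,1)$. We have $H(a_k)=1$ for all $k$, but $H(0)=\kappa<2/3$. This contradicts Proposition \ref{planar}. $\Box$

\begin{proposition}\label{key}
Let $\mu$ be admissible for $x$. Then $\langle x,u\rangle\le\frac32F_\mu(u)$ for all $u\in\R^3$. If equality holds for some $u\ne0$, then $|\langle x,y\rangle|=F_\mu(y)$ for all $y\in\supp\mu$.
\end{proposition}
\noindent Proof. Approximate $\mu$ weakly by finitely supported measures $\mu_j$ on $\supp\mu$. Then $F_{\mu_j}\to F_\mu$ locally uniformly, and $F_\mu$ is a norm. Given $0<\eta<1$, the measure $\mu_j$ is thus admissible for $(1-\eta)x$ when $j$ is large. Apply Lemma \ref{discrete}, and let $j\to\infty$ and then $\eta\to0$.

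Suppose now that equality holds for some $u\ne0$, and that $\mu$ has a slack point $y_0$. Since $\langle x,u\rangle>F_\mu(u)$, the line $\R u$ does not meet $\supp\mu$. Split $\mu$ at $y_0$ along $u$ to obtain $\mu'$. By Lemma \ref{splitting}, $F_{\mu'}>F_\mu$ outside the plane $P_0=\operatorname{span}\{u,y_0\}$. Pick $y_1\in\supp\mu'\setminus P_0$. Whether or not $y_1$ belongs to $\supp\mu$, it is slack for $\mu'$. Split $\mu'$ at $y_1$ along $u$ to obtain $\mu''$. Then $F_{\mu''}>F_\mu$ outside
$$P_0\cap\operatorname{span}\{u,y_1\}=\R u\ .$$
Hence every point of $\supp\mu''$ is slack. By compactness, $\mu''$ is admissible for $(1+\eta)x$, for some $\eta>0$. But $F_{\mu''}(u)=F_\mu(u)=\frac23\langle x,u\rangle$, which contradicts the first part. $\Box$
\medskip

\noindent Proof of Theorem \ref{main}:\\
Take $\mu$ from Proposition \ref{maximal}, and let $Z$ be the zonoid with $h_Z=F_\mu$. Then $Z\subseteq K$. For $x\in K$ and $y\in\supp\mu$, we have $|\langle x,y\rangle|\le h_K(y)=F_\mu(y)$. So $\mu$ is admissible for every $x\in K$, and Proposition \ref{key} gives $K\subseteq\frac32Z$.

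We turn to the case of equality. If $Y$ is a zonoid with $Y\subseteq C_3\subseteq\lambda Y$, then (\ref{zonoid}) and Lemma \ref{signs} give
$$\frac3\lambda\le\sum_{i=1}^3h_Y(e_i)\le\frac12\sum_{\pm,\pm}h_Y(e_1\pm e_2\pm e_3)\le2\ .$$
Thus $\zeta(C_3)=3/2$, in agreement with Theorem A. Conversely, assume that $\zeta(K)=3/2$, and set
$$W:=\big\{x\in K:\ \langle x,u\rangle=\tfrac32h_Z(u)\text{ for some }u\ne0\big\}\ .$$

Suppose that $W$ lies in a 2-dimensional subspace $P$. The section $Q=K\cap P$ is a zonoid, and so is $Z_t=(1-t)Z+tQ\subseteq K$, for $0<t<1$. On the open set $\Omega=\{u\in S^2:h_Q(u)>\frac23h_K(u)\}$ we have $h_{Z_t}>\frac23h_K$. If $u\in S^2$ and $h_Z(u)=\frac23h_K(u)$, then a point of $K$ maximizing $\langle\cdot,u\rangle$ belongs to $W\subseteq Q$, so $u\in\Omega$. Therefore $h_Z>\frac23h_K$ on the compact set $S^2\setminus\Omega$. For small $t$, we get $h_{Z_t}>\frac23h_K$ on all of $S^2$, which contradicts $\zeta(K)=3/2$.

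Hence $W$ contains a basis $x_1,x_2,x_3$ of $\R^3$. By Propositions \ref{key} and \ref{maximal},
$$\supp\mu\subseteq\{y:\ |\langle x_i,y\rangle|=1,\ i=1,2,3\}\ .$$
The set on the right consists of four antipodal pairs $\pm y_1,\dots,\pm y_4$, and the support meets at least three of them. If it met only the first three, say, then the definition of $F_\mu$ would give
$$F_\mu\Big(\sum_{i=1}^3c_iy_i\Big)=\sum_{i=1}^3|c_i|F_\mu(y_i)=\sum_{i=1}^3|c_i|h_K(y_i)\ge h_K\Big(\sum_{i=1}^3c_iy_i\Big)\ ,$$
so that $K=Z$ and $\zeta(K)=1$. Thus $h_K(y_j)=1$ for all four $j$, and
$$K\subseteq\{x:\ |\langle x,y_j\rangle|\le1,\ j=1,\dots,4\}=\conv\{\pm x_1,\pm x_2,\pm x_3\}\subseteq K\ .\quad\Box$$

\section{Lower bounds in high dimensions}
Our examples come from dividing a system of nearly orthogonal vectors into two random halves. This way of halving the generators of a zonotope appears in Talagrand \cite{T}.

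\begin{lemma}\label{coherence}
Let $v_1,\dots,v_M$, $M\ge2$, be unit vectors in $\R^d$ with $|\langle v_i,v_j\rangle|\le\eta$ for $i\ne j$, where $\eta>0$. Then, for an absolute constant $C$,
$$\frac1{\zeta_d}\le\eta+C\sqrt{\frac{\log M}M}\ .$$
\end{lemma}
\noindent Proof. Let $\varepsilon_i$ be independent random signs. The contraction principle \cite[Theorem 4.12]{LT} states that $\mathbb E\sup_{t\in T}|\sum\varepsilon_i\varphi(t_i)|\le2\,\mathbb E\sup_{t\in T}|\sum\varepsilon_it_i|$, for bounded $T\subseteq\R^M$ and 1-Lipschitz $\varphi$ with $\varphi(0)=0$. Therefore,
$$\mathbb E\sup_{|y|\le1}\Big|\sum_i\varepsilon_i|\langle v_i,y\rangle|\Big|\le2\,\mathbb E\Big|\sum_i\varepsilon_iv_i\Big|\le2\sqrt M\ .$$
Fix signs for which the supremum is at most $2\sqrt M$. Reversing all of them if necessary, we may assume that $I=\{i:\varepsilon_i=1\}$ has at least $M/2$ elements. Let $g$ be a standard Gaussian vector, so that $|y|=\sqrt{\pi/2}\,\mathbb E|\langle g,y\rangle|$. By (\ref{zonoid}), every zonoid $Z$ satisfies
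\begin{equation}\label{halves}
\sum_{i\in I}h_Z(v_i)\le\sum_{i\notin I}h_Z(v_i)+\sqrt{2\pi M}\ \mathbb Eh_Z(g)\ .
\end{equation}
Let $K$ be the convex hull of the points $\pm v_i$, $i\in I$, and the centered ball of radius $\min\{\eta,d^{-1/2}\}$. Then $h_K(v_i)=1$ for $i\in I$ and $h_K(v_i)\le\eta$ for $i\notin I$. Also, $\mathbb Eh_K(g)\le\sqrt{2\log(2M)}+1$. If $Z\subseteq K\subseteq\lambda Z$, then (\ref{halves}) yields
$$\frac M{2\lambda}\le\frac{M\eta}2+\sqrt{2\pi M}\Big(\sqrt{2\log(2M)}+1\Big)\ .\quad\Box$$

\noindent Proof of Theorem \ref{high}:\\
We use a variant of the construction of Wocjan and Beth \cite{WB}. For large $d$, let $q$ be the largest prime not exceeding $\sqrt d$. Let $n$ be the largest power of $2$ not exceeding $\sqrt q$, and put $s=n\lfloor q/n\rfloor$. Then $s\le q$ and, by the prime number theorem, $s=(1-o(1))\sqrt d$. Index $sq$ of the coordinates of $\R^d$ by $\{1,\dots,s\}\times\mathbb Z_q$. Take an $n\times n$ Hadamard matrix $(\omega_{j,t})$ and extend its rows periodically in $t$. Define
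$$v_{j,a,c}:=\frac1{\sqrt s}\sum_{t=1}^s\omega_{j,t}\,e_{(t,\,at+c)}\ ,\qquad1\le j\le n,\quad a,c\in\mathbb Z_q\ .$$
These are unit vectors. Two of them with the same $(a,c)$ are orthogonal, since $n$ divides $s$. For different pairs $(a,c)$, the supports share at most one coordinate. So Lemma \ref{coherence} applies with $\eta=1/s$ and with $M=nq^2$, which is of order $d^{5/4}$. It gives $1/\zeta_d\le(1+o(1))/\sqrt d$. Together with John's bound $\zeta_d\le\sqrt d$, this proves the first assertion. The second follows from Theorem A. $\Box$

\begin{thebibliography}{99}
\bibitem{Bo} E. D. Bolker, A class of convex bodies, Trans. Amer. Math. Soc. 145 (1969), 323--345.
\bibitem{DL} B. Der\c{e}gowska and B. Lewandowska, A simple proof of the Gr\"unbaum conjecture, J. Funct. Anal. 285 (2023).
\bibitem{G} R. J. Gardner, Geometric Tomography, 2nd ed., Cambridge University Press, 2006.
\bibitem{HLW} M. Henk, E. Linke and J. M. Wills, Minimal zonotopes containing the crosspolytope, Linear Algebra Appl. 432 (2010), 2942--2952.
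\bibitem{KT} H. K\"onig and N. Tomczak-Jaegermann, Norms of minimal projections, J. Funct. Anal. 119 (1994), 253--280.
\bibitem{LT} M. Ledoux and M. Talagrand, Probability in Banach Spaces, Springer, 1991.
\bibitem{Lev} M. L\'evy, Prolongement d'un op\'erateur d'un sous-espace de $L^1(\mu)$ dans $L^1(\nu)$, S\'eminaire d'Analyse Fonctionnelle 1979--1980, Exp. 5, \'Ecole Polytechnique, Palaiseau.
\bibitem{Lew} D. R. Lewis, Finite dimensional subspaces of $L_p$, Studia Math. 63 (1978), 207--212.
\bibitem{O} H. Oja, Descriptive statistics for multivariate distributions, Statist. Probab. Lett. 1 (1983), 327--332.
\bibitem{Sa} C. Saroglou, On the shape of a convex body with respect to its second projection body, arXiv:1409.4347.
\bibitem{Sch1} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed., Cambridge University Press, 2014.
\bibitem{Sch2} R. Schneider, On the Busemann area in Minkowski spaces, Beitr\"age Algebra Geom. 42 (2001), 263--273.
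\bibitem{T} M. Talagrand, Embedding subspaces of $L_1$ into $\ell_1^N$, Proc. Amer. Math. Soc. 108 (1990), 363--369.
\bibitem{WB} P. Wocjan and T. Beth, New construction of mutually unbiased bases in square dimensions, Quantum Inf. Comput. 5 (2005), 93--101.
\bibitem{Z} K. Zindler, \"Uber konvexe Gebilde II, Monatsh. Math. Phys. 31 (1921), 25--56.
\end{thebibliography}
\end{document}
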